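\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newcommand{\PV}{\textsc{PluralityVeto}\xspace}
\newcommand{\kPV}{$k$-\textsc{RoundPluralityVeto}\xspace}
\newcommand{\RD}{\textsc{RandomDictatorship}\xspace}
\newcommand{\tp}{\mathsf{top}}
\newcommand{\veto}{\mathsf{veto}}
\newcommand{\plu}{\mathsf{plu}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\succeq}{\succcurlyeq}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Contribution}

\title{\PV Without Matchings: \\ A Five-Line Proof of Optimal Metric Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In metric voting, a rule sees only how the voters rank the candidates by distance, and tries to elect a candidate whose total distance to the voters is small.
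Kizilkaya and Kempe showed that their rule \PV always comes within a factor of 3 of the optimum, which is the best that a deterministic rule can do.
Their proof extracts a perfect matching between voters from the execution of the rule, and then invokes a lemma converting such matchings into distortion bounds.

We prove the theorem by one five-line calculation, with no graph, matching, or auxiliary lemma.
The vetoed candidates and the top choices form the same multiset, so they have the same total distance to an optimal candidate.
Apart from this identity, each step concerns one voter at a time.

The identity is only needed in expectation.
As a result, the same five lines prove the bound of 3 for the randomized $k$-round version of the rule, whose original analysis used a flow network and linear programming duality.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A ranked ballot records which candidates a voter prefers, but not by how much.
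The metric distortion framework of Anshelevich, Bhardwaj and Postl~\cite{ABP} measures the price of this omission.
Voters and candidates are points of a hidden metric space, and ballots list the candidates from nearest to farthest.
The \emph{distortion} of a rule is the worst-case factor by which the winner's total distance to the voters exceeds that of the best candidate.

No deterministic rule has distortion below 3~\cite{ABP}.
Munagala and Wang~\cite{MW} and Kempe~\cite{Kempe} reduced the problem of attaining this bound to the existence of perfect matchings in certain bipartite graphs, and Gkatzelis, Halpern and Shah~\cite{GHS} proved that these matchings exist.
Kizilkaya and Kempe~\cite{KK22} then attained the bound with \PV.
In this rule, every voter first gives a point to her favorite candidate.\footnote{Following \cite{KK22}, a voter is ``she'' and a candidate is ``he.''}
The voters then take turns, each removing a point from the candidate she likes least among those who still have one.
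The owner of the last point wins.

The simplest analysis of \PV that we know of is the original one, which has two parts.
The first uses the execution to pair each voter $v$ with a distinct voter $v'$ whose point she removed, and checks that these pairs form a perfect matching in the winner's \emph{domination graph}.
The second is a lemma, quoted in \cite{KK22} from \cite{MW,Kempe,GHS}, that such a matching implies distortion at most 3.
That lemma is proved by bounding the cost of $v$ along a path through $v'$, and summing over the pairs.

We show that the pairing can be dispensed with.
Imagine moving all voters to the location of an optimal candidate.
Once they stand in the same place, it no longer matters who vetoed whom or who voted for whom: their total distance to the candidates they vetoed \emph{equals} their total distance to their top choices.
The move changes each of these two totals by at most the optimal cost.
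Before the move, the first total was at least the winner's cost, and the second was at most the optimal cost.
This gives the factor $3 = 1+1+1$.

\begin{result}
A self-contained five-line proof that \PV has distortion 3, for every order of the voters (Section~\ref{sec:distortion}).
\end{result}

The earlier proof is already short, and we use the same elementary inequalities.
The saving comes from summing them \emph{before} relating the vetoes to the top choices, so that a count replaces the graph, the matching and the lemma.

The saving is larger for \kPV, which stops after $k$ vetoes and elects the owner of a random remaining point.
Kizilkaya and Kempe bound its expected distortion by a separate argument: they route a flow through a network on voter--candidate pairs, and show in an appendix that such flows yield feasible solutions to a dual linear program.
For us, it suffices to let each voter who did not get a turn veto the winner, which makes the count correct in expectation.

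\begin{result}
The same five lines show that \kPV has expected distortion at most 3 for every $k$ (Section~\ref{sec:randomized}).
\end{result}

\paragraph{Other Related Work}
The rules and both theorems are due to \cite{KK22}, as are the two observations from which we start: the winner survives all turns, and each candidate is vetoed as often as he is ranked first.
Bounding the total distance from an optimal candidate to the top choices by twice the optimal cost is the standard step in analyzing \RD; see \cite{AP,FFG} for the distortion of that rule.
Our proof can be read as an extension of that analysis to \PV.

Describing a metric through the distances from the candidates to an optimal one is also the idea behind the \emph{biased metrics} of Charikar and Ramakrishnan~\cite{CR}.
Charikar, Ramakrishnan, Wang and Wu~\cite{CRWW} turn this idea into a sufficient condition for low distortion, with inequalities indexed by sets of candidates, and rederive the matching lemma from it via Hall's theorem.
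Frank~\cite{Frank}, Ye~\cite{Ye}, and Jia and Peng~\cite{JP} verify conditions of this kind for the continuous-time veto process of \cite{KK23}.
In particular, \cite{Frank,Ye} avoid matchings by tracking the total score of a set of candidates, which is close in spirit to our count.
However, they rely on the reduction of \cite{CRWW} to return to distances, whereas we work with the given metric throughout.

Matchings remain the usual certificate for deterministic veto rules.
They connect \PV to the proportional veto core~\cite{KK23,Peters}, and their fractional versions underlie recent weighted distortion bounds~\cite{KAM,SS}.
We have not seen the argument below in the literature, although it is short enough that others may have noticed it.

\section{Preliminaries}
\label{sec:model}

An election has a set $V$ of $n \geq 1$ voters and a finite set $C$ of candidates.
Each voter $v$ has a strict ranking $\succ_v$ of $C$, and $c \succeq_v c'$ means that $c \succ_v c'$ or $c = c'$.
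The first candidate in her ranking is $\tp(v)$, and $\plu(c)$ counts the voters with $\tp(v) = c$.
Sums over $v$ range over all of $V$.

A metric (or pseudo-metric) $d$ on $V \cup C$ is \emph{consistent} with the election if $c \succeq_v c'$ implies $d(v,c) \leq d(v,c')$.
Given $d$, we write $\cost(c) = \sum_v d(v,c)$.
The \emph{distortion} of a rule is the least $\lambda$ such that its winner $w$ satisfies $\cost(w) \leq \lambda \cdot \cost(o)$ for every election, every consistent metric, and every candidate $o$.
For a randomized rule, $\E[\cost(w)]$ takes the place of $\cost(w)$.

\section{Optimal Distortion via Counting}
\label{sec:distortion}

Algorithm~\ref{alg:pv} states the rule of \cite{KK22}, recording the candidate $\veto(v)$ from whom each voter $v$ takes a point.
The order of the turns is arbitrary, and may depend on the rankings and on earlier turns.
There are $n$ points and each of the $n$ turns removes one, so every voter finds a point to remove, and none is left at the end.

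\begin{algorithm}[ht]
\caption{\PV}
\label{alg:pv}
\begin{algorithmic}[1]
\State $\score(c) \gets \plu(c)$ for all $c \in C$
\For{each voter $v$ in turn}
  \State $\veto(v) \gets$ the candidate whom $v$ ranks last among those with positive score
  \State $\score(\veto(v)) \gets \score(\veto(v)) - 1$
\EndFor
\State \textbf{return} the candidate vetoed in the final turn
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Kizilkaya and Kempe~\cite{KK22}]
\label{thm:main}
For every order of the voters, \PV has distortion 3.
\end{theorem}

\begin{proof}
Fix a consistent metric $d$ and a candidate $o$.
The winner $w$ has positive score at the start of every turn, so $w \succeq_v \veto(v)$ for all $v$.
All points get removed, so each candidate occurs as $\veto(v)$ exactly as often as he occurs as $\tp(v)$.
Therefore,
\begin{align}
\cost(w)
 &\leq \textstyle\sum_v d(v,\veto(v))
   && \text{since } w \succeq_v \veto(v) \label{eq:1}\\
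 &\leq \textstyle\cost(o) + \sum_v d(o,\veto(v))
   && \text{triangle inequality} \label{eq:2}\\
 &= \textstyle\cost(o) + \sum_v d(o,\tp(v))
   && \text{same terms, reordered} \label{eq:3}\\
 &\leq \textstyle 2\,\cost(o) + \sum_v d(v,\tp(v))
   && \text{triangle inequality} \label{eq:4}\\
 &\leq 3\,\cost(o)
   && \text{since } \tp(v) \succeq_v o. \label{eq:5}
\end{align}

For completeness, we recall the example of \cite{ABP} showing that no deterministic rule does better.
Take two candidates and two voters with opposite rankings, and call the winner $w$ and the loser $o$.
On the real line, place $o$ at $0$, his supporter at $-\epsilon$, the other voter at $1+\epsilon$, and $w$ at $2$, where $0 < \epsilon < 1$.
This metric is consistent, and $\cost(w)/\cost(o) = 3/(1+2\epsilon)$ tends to 3 as $\epsilon \to 0$.
\end{proof}

The proof also covers the two variants of the model mentioned in \cite{KK22}.
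\begin{itemize}
\item[--] Suppose that $d$ is defined only on $V \times C$, and satisfies $d(v,c) \leq d(v,c') + d(u,c') + d(u,c)$ for all voters $u,v$ and candidates $c,c'$.
Read $d(o,c)$ as $\min_{u \in V} \bigl(d(u,o) + d(u,c)\bigr)$.
Then \eqref{eq:2} follows from the assumed inequality with $c' = o$, and \eqref{eq:4} follows by taking $u = v$ in the minimum.

\item[--] Suppose that the metric $d$ is \emph{$\alpha$-decisive}~\cite{AP} for some $\alpha \in [0,1]$, i.e., $d(v,\tp(v)) \leq \alpha \cdot d(v,c)$ whenever $c \neq \tp(v)$.
Then $d(o,\tp(v)) \leq (1+\alpha)\, d(v,o)$, by the triangle inequality if $\tp(v) \neq o$ and trivially otherwise.
Substituting this into \eqref{eq:3} gives the bound $2+\alpha$.
\end{itemize}

\section{The Same Proof for Randomized Rules}
\label{sec:randomized}

For $0 \leq k < n$, the rule \kPV of \cite{KK22} performs the first $k$ turns of Algorithm~\ref{alg:pv}.
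Writing $s(c)$ for the score of $c$ at that time, it then elects $c$ with probability $s(c)/(n-k)$.
The case $k = 0$ is \RD, and the case $k = n-1$ is \PV.

\begin{theorem}[Kizilkaya and Kempe~\cite{KK22}]
\label{thm:randomized}
For every $0 \leq k < n$ and every order of the voters, \kPV has distortion at most 3.
\end{theorem}

\begin{proof}
Fix a consistent metric $d$, a candidate $o$, and the first $k$ turns.
Let $w$ be the random winner, and define $\veto(v) = w$ for the $n-k$ voters who did not get a turn.
Then $w \succeq_v \veto(v)$ holds for these voters trivially, and for the others because $w$ had positive score throughout the $k$ turns.
Hence, the inequalities \eqref{eq:1}, \eqref{eq:2}, \eqref{eq:4} and \eqref{eq:5} hold for every outcome of the draw.
The expected number of voters with $\veto(v) = c$ is
\[
\bigl(\plu(c) - s(c)\bigr) + (n-k) \cdot \frac{s(c)}{n-k} \;=\; \plu(c),
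\]
so the equality \eqref{eq:3} holds in expectation.
Thus, $\E[\cost(w)] \leq 3\,\cost(o)$.
\end{proof}

Both remarks following Theorem~\ref{thm:main} carry over.
In particular, \kPV has distortion at most $2+\alpha$ on $\alpha$-decisive metrics, for every $k$.

\section{Conclusion and Future Work}
\label{sec:conclusion}

The distortion guarantees of \PV and of its randomized versions rest on two facts: every voter likes the winner at least as much as the candidate she vetoes, and every candidate receives, in expectation, as many vetoes as first-place votes.
Neither fact refers to a pair of voters.
Matchings retain their role in structural results, such as the Ranking-Matching Lemma of \cite{GHS} and the characterization of the veto core in \cite{KK23}, which we have not revisited.

Mixing a time-averaged veto process with a maximal lottery is known to give distortion $5/2$~\cite{Frank,Ye}.
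It would be interesting to know whether that bound also follows from a direct calculation with distances, without a reduction to biased metrics.

\end{document}
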